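# A short proof of the reduction criteria for pseudo-abelian varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Overkamp extended the Néron–Ogg–Shafarevich criterion and Grothendieck's criterion for semiabelian reduction to pseudo-abelian varieties $P$ in characteristic $p$. We give a short proof. For a suitable power $m$ of $p$, the group $mP$ is an abelian variety, and the maps $mP\rightleftarrows P$ are mutually inverse up to $m$. The same then holds for their Néron models, so the two groups have the same reduction type. Overkamp's proof quotes Grothendieck's criterion for abelian varieties. We prove that criterion as well, in characteristic $p$, by computing one determinant.

## 1. The theorem

Let $R$ be a discrete valuation ring of characteristic $p>0$, with fraction field $K$ and arbitrary residue field $k$. Fix a prime $\ell\ne p$ and an inertia group $I\subset\operatorname{Gal}(K^s/K)$.

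A *group* over a field $F$ of characteristic $p$ will mean a smooth commutative group scheme $G$ of finite type. By Chevalley's theorem and the structure of commutative affine groups ([Co]; [SGA3, XVII, 7.2.1]), there is an exact sequence
$$0\to T\times U\to G^0_{\bar F}\to B\to 0. \tag{1}$$
Here $T$ is the unique maximal torus, $U$ is smooth, connected and unipotent, and $B$ is an abelian variety. Put $\alpha(G)=\dim B$ and $t(G)=\dim T$. These numbers do not change under field extension.

The schemes $G[\ell^j]$ are étale. Put $T_\ell G=\varprojlim G[\ell^j](F^s)$ and $V_\ell G=T_\ell G\otimes\mathbf Q_\ell$. Since $T(\bar F)$ is divisible and $U$ is killed by a power of $p$, sequence (1) gives
$$0\to T_\ell T\to T_\ell G\to T_\ell B\to0,\qquad \dim V_\ell G=2\alpha(G)+t(G). \tag{2}$$

A connected group is *pseudo-abelian* if it has no nontrivial smooth connected affine subgroup [To]. If $R$ is excellent, a pseudo-abelian variety $P$ over $K$ has a Néron model $\mathscr P$ of finite type ([BLR, 10.2, Theorem 1] with [To, Lemma 2.3]). Write
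$$g=\alpha(P),\qquad a=\alpha(\mathscr P_k),\qquad t=t(\mathscr P_k).$$
Following [Ov], we say that $P$ has *good reduction* if $a=g$, and *pseudo-semiabelian reduction* if $a+t=g$.

**Theorem.** *Let $R$ be excellent and let $P$ be a pseudo-abelian variety over $K$. More generally, let $R$ be arbitrary and let $P$ be a connected $K$-group that contains no nontrivial $K$-torus and has a Néron model of finite type.*

**(A)** *$P$ has good reduction if and only if $I$ acts trivially on $T_\ell P$.*

**(B)** *The following are equivalent:*

* *(i) $P$ has pseudo-semiabelian reduction;*
* *(ii) every element of $I$ acts unipotently on $T_\ell P$;*
* *(iii) $(\sigma-1)^2=0$ on $T_\ell P$ for every $\sigma\in I$.*

### Previous work

For abelian varieties, (A) is the Néron–Ogg–Shafarevich criterion of Serre and Tate [ST], and (B) is due to Grothendieck [SGA7, IX, 3.5]. For pseudo-abelian varieties the theorem is due to Overkamp [Ov, Theorems 1.1, 4.6 and 5.4]. His is the only proof I know of. It uses:

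* a comparison of $\alpha$ and $t$ along homomorphisms that are bijective on $\ell$-torsion for infinitely many $\ell$ [Ov, Proposition 3.3];
* the inequality $a+t\le g$ [Ov, Proposition 3.5], obtained from an inseparable base change, the flat closure of the unipotent radical, and Anantharaman's representability theorem for quotients;
* Totaro's structure theorem [To, Theorem 2.1];
* Grothendieck's criterion for abelian varieties.

### What is new

The contribution is the proof. Section 2 replaces the first three ingredients by a formal argument with two homomorphisms. With Grothendieck's criterion quoted, as it is in [Ov], the proof ends in Section 3.

Section 4 removes that last citation too. It uses neither the semistable reduction theorem, nor Grothendieck's orthogonality theorem, nor the Riemann hypothesis over finite fields. Thus we assume no result of [Ov] and no special case of the theorem.

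Several ideas are classical. Killing the unipotent part by a power of $p$ is a standard device (compare [Br, Proposition 2.2]). So is extending an isogeny and its quasi-inverse to Néron models [BLR, 7.3]. The count in Section 3 is that of [ST]. Section 4 is a variant of the arithmetic method of Grothendieck and Deligne [SGA7, I, §§1 and 6].

We use freely that abelian varieties have Néron models of finite type, and that these commute with strict henselization [BLR, 1.3 and 7.2].

## 2. Passing to an abelian variety

Call two commutative group schemes $G,H$ over a common base *$p$-equivalent* if there are homomorphisms $G\rightleftarrows H$ whose two composites are multiplication by a power $m$ of $p$.

**Lemma 1.** *Over a field of characteristic $p$, $p$-equivalent groups have isomorphic Galois modules $T_\ell$, the same $t$, and the same $\alpha$.*

*Proof.* The two maps induce isomorphisms on $T_\ell$, because $m\in\mathbf Z_\ell^\times$. Over the algebraic closure, each map sends one maximal torus into the other. The kernel on the torus is killed by $m$, so it is finite. Hence the two tori have the same dimension. The equality of the $\alpha$'s follows from (2). ∎

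**Lemma 2.** *$P$ is $p$-equivalent to an abelian variety $E$ over $K$.*

*Proof.* Consider (1) for $P$. The $\ell$-power torsion points of $T$ form a Galois-stable subset of $P(K^s)$, and they are dense in $T$. So $T$ is defined over $K$, and is therefore trivial.

Let $m$ be a power of $p$ that kills $U$, and let $E\subset P$ be the image of $[m]$. This is a smooth connected $K$-subgroup. Over $\bar K$ it is a quotient of $B$, so it is an abelian variety. The inclusion $E\to P$ and the map $[m]\colon P\to E$ have both composites equal to $m$. ∎

**Proposition 3.** *The Galois module $T_\ell$ and the numbers $g,a,t$ are the same for $P$ and for $E$. In particular $g=\dim E$ and $a+t\le g$.*

*Proof.* Let $\mathscr E$ be the Néron model of $E$. By the Néron mapping property, the maps $E\rightleftarrows P$ extend to homomorphisms $\mathscr E\rightleftarrows\mathscr P$. By uniqueness of extensions, both composites are still $m$. So $\mathscr E_k$ and $\mathscr P_k$ are $p$-equivalent. Now apply Lemma 1 over $K$ and over $k$. Finally, $a+t\le\dim\mathscr E_k=\dim E=g$. ∎

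## 3. Proof of the theorem

By Proposition 3 we may replace $P$ by $E$. We may then replace $R$ by its strict henselization, so that $I=\operatorname{Gal}(K^s/K)$. As $T_\ell E$ is torsion-free, all the conditions on $I$ can be tested on $V=V_\ell E$.

The Néron mapping property and Hensel's lemma for the étale scheme $\mathscr E[\ell^j]$ give
$$E[\ell^j](K^s)^I=E[\ell^j](K)=\mathscr E[\ell^j](R)=\mathscr E_k[\ell^j](k).$$
Hence $V^I=V_\ell\mathscr E_k$, and by (2),
$$\dim V=2g,\qquad \dim V^I=2a+t. \tag{3}$$
Therefore
$$\dim V/V^I=(g-a)+(g-a-t).$$
Since $g-a\ge g-a-t\ge0$, this vanishes exactly when $a=g$. This proves (A).

The equality $a+t=g$ says that $\mathscr E^0_k$ is semiabelian. So (B) is now exactly Grothendieck's criterion for the abelian variety $E$, which is [SGA7, IX, 3.5] and is proved in Section 4. ∎

The further equivalences listed in [Ov, Theorem 4.6] follow at once.

**Corollary.** *The conditions on $T_\ell P$ in the theorem are independent of $\ell\neq p$. Suppose moreover that $R$ is excellent and $P$ is pseudo-abelian. Let $L/K$ be a finite purely inseparable extension such that $P_L$ is an extension of an abelian variety $A$ by a smooth connected unipotent group. If one of $P$, $A$, $\operatorname{Res}_{L/K}A$ has good (respectively pseudo-semiabelian) reduction, then all three do.*

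*Proof.* The reduction types are defined without reference to $\ell$, which gives the first claim.

The reduction of $A$ is taken over the integral closure of $R$ in $L$. This is the discrete valuation ring $\{x\in L:x^{[L:K]}\in R\}$. The group $\operatorname{Res}_{L/K}A$ is smooth and connected [CGP, A.5.2 and A.5.9]. It is pseudo-abelian by adjunction, since a smooth connected affine group has no nonzero homomorphism to $A$. So the theorem applies to all three groups.

Since $L/K$ is purely inseparable, $L^s=L\otimes_KK^s$, and restriction identifies the Galois groups and the inertia groups of $L$ and $K$. Under this identification $T_\ell P=T_\ell A$ by (2). Also $T_\ell A=T_\ell\operatorname{Res}_{L/K}A$, because $A(L^s)=(\operatorname{Res}_{L/K}A)(K^s)$. ∎

## 4. Grothendieck's criterion from a determinant

We keep the setting of Section 3, so $R$ is strictly henselian and (3) holds. Fix a uniformizer $\pi$, a polarization of $E$, and a basis of $\mathbf Z_\ell(1)$. The Weil pairing is then a nondegenerate alternating form $\langle\ ,\ \rangle$ on $V$. It is $I$-invariant, because $K$ contains all $\ell$-power roots of unity.

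When $E$ comes from a local field with finite residue field, the next lemma lists familiar properties of a suitable Frobenius element. We prove it in general in §4.2, by spreading out.

**Lemma 4.** *There are an integer $q>1$ and an automorphism $\phi$ of $V$, preserving $V^I$, with the following properties.*

* *(a) $\langle\phi x,\phi y\rangle=q\langle x,y\rangle$ for all $x,y\in V$. In particular $\det\phi=q^g$.*
* *(b) On $V^I$, the map $\phi$ has determinant $q^{a+t}$ and fixes no nonzero vector. It acts as the scalar $q$ on a subspace $W\subset V^I$ of dimension $t$.*
* *(c) If (ii) holds, the image of $I$ in $\operatorname{GL}(V)$ has a topological generator $\sigma$, and $\phi\sigma\phi^{-1}=\sigma^q$.*

### 4.1. Proof of (B)

**(i) ⇒ (iii).** For $w\in W$ and $v\in V^I$ we have
$$\langle w,\phi v\rangle=q^{-1}\langle\phi w,\phi v\rangle=\langle w,v\rangle.$$
So $W$ is orthogonal to $(\phi-1)V^I$, which equals $V^I$ by (b). If $a+t=g$, then (3) gives $\dim(V^I)^\perp=t$. Hence $(V^I)^\perp=W\subset V^I$.

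For any $\sigma\in I$, invariance of the pairing gives $(\sigma-1)V\subset(V^I)^\perp$. Thus $(\sigma-1)^2=0$.

**(iii) ⇒ (ii).** This is clear.

**(ii) ⇒ (i).** Take $\sigma$ as in (c) and put $N=\log\sigma$. Then $\ker N=V^I$ and $\phi N=qN\phi$. Also $N$ is skew-adjoint, because $\sigma$ preserves the pairing. So the monodromy pairing
$$b(x,y)=\langle x,Ny\rangle$$
is symmetric with radical $V^I$, and it induces a nondegenerate form on $V/V^I$. The map $\phi$ preserves this form:
$$b(\phi x,\phi y)=q^{-1}\langle\phi x,\phi Ny\rangle=b(x,y).$$
Hence $\phi$ has determinant $\pm1$ on $V/V^I$. On the other hand, (a) and (b) give
$$\det(\phi\mid V/V^I)=q^{\,g-a-t}.$$
Since $q>1$, we conclude that $a+t=g$. ∎

### 4.2. Proof of Lemma 4

We use one result from commutative algebra.

> **Néron desingularization** ([Ar, §4]; [St]). Let $\Lambda\subset R$ be discrete valuation rings with a common uniformizer. If the extensions of fraction fields and of residue fields are separable, then $R$ is a filtered colimit of smooth $\Lambda$-algebras.

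It applies to $\Lambda=\mathbf F_p[\pi]_{(\pi)}$. Indeed, $\mathbf F_p$ is perfect, and $K/\mathbf F_p(\pi)$ is separable because $\pi$ is not a $p$-th power in $K$.

**Spreading out.** By the usual limit arguments [EGA, §8], there are a smooth $\Lambda$-algebra $C$, a $\Lambda$-map $C\to R$, and a smooth separated commutative $C$-group scheme $\mathscr G$ of finite type with $\mathscr G_R=\mathscr E$. Since $K$ is the colimit of the rings $C[1/\pi]$, we may arrange that $\mathscr G$ is an abelian scheme over $C[1/\pi]$ and that our polarization is defined there.

If (ii) holds, we impose one more condition. In that case $I$ acts on $E[\ell]$ through an $\ell$-group. As $R$ is strictly henselian, $E[\ell]$ becomes constant over $K(\pi^{1/n})$ for some power $n$ of $\ell$. We choose $C$ so that
$$\mathscr G[\ell]\ \text{ is constant over }\ C[1/\pi][X]/(X^n-\pi). \tag{4}$$

**Choosing a finite field.** The sequence (1) for $\mathscr G_{\bar k}=\mathscr E_{\bar k}$, with $T=\mathbf G_m^t$, spreads out over a finitely generated $C$-subalgebra $C'\subset\bar k$. Since $\pi=0$ in $C'$, this ring is of finite type over $\mathbf F_p$. So it has a homomorphism to some finite field $\mathbf F_q$.

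Let $G$ be the resulting fibre of $\mathscr G$ over $\mathbf F_q$. Then $G^0$ is an extension, over $\mathbf F_q$, of an abelian variety $B$ of dimension $a$ by the product of $\mathbf G_m^t$ and a unipotent group.

Let $O\subset O'$ be the henselization and the strict henselization of $C$ at the point $C\to\mathbf F_q\subset\bar{\mathbf F}_q$. This point is a specialization of the point $C\to k$, so the ind-étale $k$-algebra $O'\otimes_Ck$ is nonzero. As $k$ is separably closed, there is a $C$-map $O'\to k$. By Hensel's lemma it lifts to a $C$-map $O'\to R$, which need not be local.

**Definition of $\phi$ and proof of (a).** Using the base point $O'[1/\pi]\to K^s$, put
$$\Gamma=\pi_1(\operatorname{Spec}O[1/\pi]),\qquad J=\pi_1(\operatorname{Spec}O'[1/\pi]).$$
Then $J$ is normal in $\Gamma$. The quotient is $\operatorname{Aut}(O'/O)$, the absolute Galois group of the finite residue field of $O$. Choose $\phi\in\Gamma$ lifting the automorphism $x\mapsto x^q$ of $\bar{\mathbf F}_q$.

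Since $\mathscr G$ is a polarized abelian scheme over $O[1/\pi]$, the group $\Gamma$ acts on $V$, and the Weil pairing with values in $\mathbf Q_\ell(1)$ is $\Gamma$-equivariant. The action of $I$ is recovered through $I\to J\subset\Gamma$. As $\phi$ acts on $\mathbf Q_\ell(1)$ by $q$, we get (a).

**Proof of (b).** Hensel's lemma and the map $O'\to R$ give $\Gamma$-equivariant maps
$$G[\ell^j](\bar{\mathbf F}_q)=\mathscr G[\ell^j](O')\longrightarrow E[\ell^j](K^s),$$
with image in $E[\ell^j](K)$. They are injective, because two sections of a separated étale scheme over a connected base coincide if they agree at one point. So $V_\ell G$ embeds in $V^I$. Both spaces have dimension $2a+t$, by (2) and (3). Thus $V^I=V_\ell G$, with $\phi$ acting as Frobenius.

Frobenius acts as $q$ on $W=V_\ell\mathbf G_m^t$. It has determinant $q^a$ on $V_\ell G/W=V_\ell B$, by the Weil pairing on $B$. It fixes no nonzero vector of $V_\ell G$, because $G(\mathbf F_q)$ is finite. This proves (b).

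**Proof of (c).** The action on the $\ell$-power roots of $\pi$ defines a character $\theta\colon J\to\mathbf Z_\ell(1)$ satisfying
$$\theta(\phi\tau\phi^{-1})=q\,\theta(\tau).$$
The composite $I\to J\to\mathbf Z_\ell(1)$ is surjective, because $\pi$ is a uniformizer of $R$.

We claim that $\theta$ identifies $\mathbf Z_\ell(1)$ with the maximal pro-$\ell$ quotient of $J$. This is a case of Abhyankar's lemma, and has a direct proof. The ring $O'$ is regular local, hence factorial, and its unit group is $\ell$-divisible. The element $\pi$ is prime in $O'$, because $C/\pi C$ is smooth over $\mathbf F_p$. Kummer theory therefore gives $\operatorname{Hom}(J,\mathbf Z/\ell)\cong\mathbf Z/\ell$. So the maximal pro-$\ell$ quotient of $J$ is procyclic. It surjects onto $\mathbf Z_\ell(1)$, and the claim follows.

Now assume (ii). By (4), $J$ acts on $E[\ell]$ through an $\ell$-group. It therefore acts on $T_\ell E$ through a pro-$\ell$ group, and hence through $\theta$. Choose an element of $I$ that maps to a generator of $\mathbf Z_\ell(1)$, and let $\sigma$ be its image in $\operatorname{GL}(V)$. Then $\sigma$ topologically generates the image of $I$, and $\phi\sigma\phi^{-1}=\sigma^q$. ∎
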